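\documentclass[11pt]{article}

\usepackage[a4paper,margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{Small saturating sets and complete arcs in integer grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Purdy asked how few points of the $n\times n$ grid can span lines covering the whole grid. In 1991 Alon determined this number up to a factor $\log n$, in every dimension. If no three of the chosen points may be collinear, one obtains the minimum no-three-in-line problem of Adena, Holton and Kelly, popularized by Gardner.

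We settle the order of magnitude in the first problem: for every fixed $d\ge2$, the least number of points of $\{1,\dots,n\}^d$ whose connecting lines cover this grid is
\[
\Theta_d\bigl(n^{d(d-1)/(2d-1)}\bigr).
\]
In the plane the answer is thus $\Theta(n^{2/3})$. For the second problem we show that, for all large $n$, the $n\times n$ grid contains a maximal no-three-in-line set with at most $n^{1-1/(18\log\log n)}$ points. The proofs adapt the digit blocks, products and quadratic graphs that Csajb\'ok and Nagy used for complete progression-free sets.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, where $n\ge2$. A \emph{secant} of a set $S\subseteq\Z^d$ is a line through two distinct points of $S$. We say that $S$ \emph{saturates} a point if the point belongs to $S$ or to a secant of $S$. An \emph{arc} is a subset of $\Z^2$ with no three collinear points. An arc in $[n]^2$ is \emph{complete} if it lies in no larger arc in $[n]^2$, that is, if it saturates the whole grid.

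Finding the largest arc in $[n]^2$ is Dudeney's no-three-in-line problem. An arc has at most two points in each row, hence at most $2n$ points. Erd\H{o}s obtained $(1-o(1))n$ points from a parabola modulo a prime \cite{Roth}, and Hall, Jackson, Sudbery and Wild obtained $(3/2-o(1))n$ points from a hyperbola \cite{HJSW}. See \cite[Chapter~10]{BMP} for background and \cite{GGGKKP} for recent progress when more points are allowed on a line.

Here we look for the smallest sets that saturate the grid, with and without the arc condition.

\begin{definition}
Let $t(n,d)$ be the minimum size of a subset of $[n]^d$ that saturates every point of $[n]^d$. Let $a(n)$ be the minimum size of a complete arc in $[n]^2$.
\end{definition}

Clearly $t(n,2)\le a(n)\le2n$. The problem of estimating $t(n,2)$ is due to Erd\H{o}s and Purdy, see \cite{Alon}. Alon \cite{Alon} proved that for every $d\ge2$ there are positive constants $c_1(d)$ and $c_2(d)$ with
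\[
c_1(d)\,n^{d(d-1)/(2d-1)}\le t(n,d)\le c_2(d)\,n^{d(d-1)/(2d-1)}\log n .
\]
Aichholzer, Eppstein and Hainzl \cite{AEH} later studied $t(n,2)$ as the geometric domination number of the grid. As far as we know, the logarithmic gap has remained open even for $d=2$. Our first theorem closes it in all dimensions.

\begin{theorem}\label{thm:sat}
For every $d\ge2$ there are constants $c_d,C_d>0$ such that, for every $n\ge2$,
\[
c_d\,n^{d(d-1)/(2d-1)}\le t(n,d)\le C_d\,n^{d(d-1)/(2d-1)} .
\]
In particular, $t(n,2)=\Theta(n^{2/3})$.
\end{theorem}

The quantity $a(n)$ was considered by Adena, Holton and Kelly \cite{AHK} in 1974 and by Gardner \cite{Gardner} in 1976. If only horizontal, vertical and diagonal lines are taken into account, then at least $n-1$ points are needed, by a theorem of Cooper, Pikhurko, Schmitt and Warrington \cite{CPSW}. For the full problem, the values for $n\le12$ are computed in \cite{AEH}, where the only general upper bound recorded is $2n$. See also the recent computational study \cite{ZZWK}.

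Much more is known for the analogous problem in finite planes. Kim and Vu \cite{KimVu} found complete arcs in $\mathrm{PG}(2,q)$ within a polylogarithmic factor of the counting bound, and Schillewaert and Verstra\"ete \cite{SV} recently reached size $(1+o(1))\sqrt{3q\log q}$. All lines of a finite plane have the same size, whereas most secants in the grid carry only a few grid points. Our second theorem comes from arcs with unusually rich secants. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:arc}
For every sufficiently large $n$,
\[
a(n)\le n^{1-1/(18\log\log n)} .
\]
In particular, $a(n)=O\bigl(n/(\log n)^K\bigr)$ for every fixed $K$.
\end{theorem}

Both proofs start from the work of Csajb\'ok and Nagy \cite{CN25,CN26} on small complete $3$-AP-free sets. They observed that saturation with a prescribed coefficient vector passes to direct products. Hence a set that saturates with every relevant coefficient vector can be multiplied by one that saturates with only some of them \cite[Section~4.1]{CN26}. We record the form of this principle that we need in Section~\ref{sec:prelim}. In Section~\ref{sec:sat} we build digit blocks of nearly square-root size that work for all ratios with a given prime denominator, and multiply them by arithmetic progressions. The common ratio is found by Dirichlet's pigeonhole argument; simultaneous approximation also underlies Alon's upper bound.

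Section~\ref{sec:arc} proves Theorem~\ref{thm:arc}. As in \cite[Sections~4.2 and~4.3]{CN26}, the graph of a quadratic function provides both avoidance and saturation, the latter through a bound of Weil. We place a piece of a parabola in each of three base-$p$ digits. The plan of lifting an algebraic set at random, and then bounding the completion inside the exceptional residue classes, is taken from Ruzsa's construction of a small maximal Sidon set \cite{Ruzsa}.

\section{Saturation, products and completion}\label{sec:prelim}

For $A\subseteq\Z^d$ and $0<\theta<1$, put
\[
A(\theta)=\{(1-\theta)a+\theta b:\ a,b\in A\}.
\]
We allow $a=b$, so $A\subseteq A(\theta)$. Note that $A(\theta)=A(1-\theta)$. Part (iii) below is the lower bound from \cite{Alon}, whose short proof we include.

\begin{proposition}\label{prop:basic}
Let $d\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $A_1,\dots,A_d\subseteq\Z$ and $x\in\Z^d$. If there is a $\theta$ such that $x_i\in A_i(\theta)$ for all $i$, then $A_1\times\dots\times A_d$ saturates $x$.
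\item Let $A\subseteq[n]^2$ be an arc. If the grid points not saturated by $A$ can be covered by $N$ lines, then $a(n)\le|A|+2N$.
\item We have $t(n,d)\ge c_d\,n^{d(d-1)/(2d-1)}$ for some $c_d>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i) we can write $x=(1-\theta)a+\theta b$ with $a,b$ in the product. Either $x=a=b$, or $x$ lies on the secant through $a$ and $b$.

For (ii), extend $A$ to a complete arc. No added point is saturated by $A$, and at most two points are added on each of the $N$ lines.

For (iii), let $S\subseteq[n]^d$ saturate the grid, put $k=|S|\ge2$, and fix $a\in S$. There are $O_d(h^{d-1})$ secants through $a$ whose primitive direction vector has maximum norm $h$. Each has at most $2n/h$ grid points. Treating $h\le k^{1/d}$ and $h>k^{1/d}$ separately, we see that the fewer than $k$ secants through $a$ cover $O_d(nk^{1-1/d})$ grid points. Summing over $a$ gives $n^d=O_d(nk^{2-1/d})$.
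\end{proof}

\section{Saturating sets in every dimension}\label{sec:sat}

From now on, intervals consist of integers unless stated otherwise. If $I$ is an interval with $\delta$ elements, let $I^*$ be the set of integers at distance less than $\delta$ from some element of $I$. Thus $|I^*|=3\delta-2$.

\subsection{Blocks for short and long intervals}

Let $p$ be a prime. We use the ratios $\lambda/p$ with $1\le\lambda\le p-1$. The first block covers a given point with some of these ratios.

\begin{lemma}\label{lem:short}
Let $I$ be an interval with $\delta\ge p$ elements, and put $A=p\Z\cap I^*$. Then $|A|\le4\delta/p$. If $x\in I$ and $x\equiv\lambda u\pmod p$ for an integer $u$ with $|u|<\delta/p$, then $x\in A(\lambda/p)$.
\end{lemma}

\begin{proof}
We have $|A|\le3\delta/p+1\le4\delta/p$. The integers $a=x-\lambda u$ and $b=x+(p-\lambda)u$ are multiples of $p$ at distance less than $\delta$ from $x$. Hence they lie in $A$, and $x=(1-\lambda/p)a+(\lambda/p)b$.
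\end{proof}

When $\delta$ is much larger than $p^2$, this set has far more than $\sqrt\delta$ elements. The second block avoids this loss and covers every point with every ratio. It takes the place of the endpoint-midpoint complete sets of \cite{CN26}.

\begin{lemma}[Digit blocks for all ratios]\label{lem:long}
Let $I$ be an interval with $\delta\ge2p^2$ elements. There is a set $A\subseteq I^*$ such that
\[
|A|\le15\sqrt\delta\,\log_2\delta
\qquad\text{and}\qquad
I\subseteq A(\lambda/p)\quad(\lambda=1,\dots,p-1).
\]
\end{lemma}

\begin{proof}
Put $M=\lfloor\sqrt{\delta/2}/p\rfloor\ge1$. Since $2Mp^2\le\delta$, the interval $I$ contains a set $E$ of $2Mp$ consecutive multiples of $p$. For every $j\ge0$ with $2^j<p$, let
\[
D_j=\{r+2^jMk:\ 0\le r<2^j,\ k\in\Z\}.
\]
This set consists of runs of $2^j$ consecutive integers, separated by gaps of $2^j(M-1)$ integers. Define
\[
A=E\cup\bigcup_j\,(pD_j\cap I^*).
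\]

We first bound the size. An interval of $N$ integers contains at most $N/M+2^j$ elements of $D_j$. Since $M\ge\sqrt{\delta/2}/(2p)$, we get
\[
|pD_j\cap I^*|\le\frac{4\delta}{pM}+p\le13\sqrt\delta .
\]
There are at most $\log_2\delta$ values of $j$, and $|E|\le\sqrt{2\delta}$. The size bound follows.

Now let $x\in I$. As $A(\theta)=A(1-\theta)$, we may assume $\lambda\le p/2$. Choose $j$ with $\lambda\le2^j<2\lambda$, so that $2^j<p$. Since $\lambda$ and $p-\lambda$ are coprime, the equation
\[
(p-\lambda)a+\lambda b=x
\]
has a family of integer solutions $(a,b)=(a_0-\lambda k,\ b_0+(p-\lambda)k)$, $k\in\Z$. We have $pb\in E$ for some $2M$ consecutive values of $k$.

The corresponding values of $a$ form an arithmetic progression with difference $\lambda\le2^j$, which cannot jump over a run of $D_j$. It cannot lie inside one gap either, because its ends differ by $(2M-1)\lambda>2^j(M-1)$. So there is a solution with $a\in D_j$ and $pb\in E$. For this solution
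\[
x=\Bigl(1-\frac\lambda p\Bigr)pa+\frac\lambda p\,pb,
\qquad
|pa-x|=\frac{\lambda}{p-\lambda}\,|x-pb|<\delta .
\]
Thus $pa\in pD_j\cap I^*\subseteq A$, and $x\in A(\lambda/p)$.
\end{proof}

\subsection{Saturating a box}

In the rest of this section $d\ge2$ is fixed, and the constants implied by $\ll$ and $\gg$ depend only on $d$. We choose the prime according to the shape of the box.

\begin{proposition}\label{prop:box}
There is a constant $\kappa=\kappa(d)$ with the following property. Let $I_1,\dots,I_d$ be nonempty intervals with $I_i^*\subseteq[n]$. Put $\delta_i=|I_i|$ and $\delta=\min_i\delta_i$. Then every point of $I_1\times\dots\times I_d$ is saturated by a set $S\subseteq[n]^d$ with
\[
|S|\ll\Lambda(\delta)\,\sqrt{\delta_1\cdots\delta_d}\;\delta^{-d/(4d-2)},
\qquad
\Lambda(\delta)=
\begin{cases}
(\log_2n)^d&\text{if }\delta\le\kappa n^{1-1/(2d)},\\
1&\text{otherwise.}
\end{cases}
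\]
\end{proposition}

\begin{proof}
We take $\kappa\ge4^{d+2}$. The set $S$ will be a product $A_1\times\dots\times A_d$ with $A_i\subseteq I_i^*$.

Suppose first that $\delta\le4^{d+2}$. Put $A_i=I_i$ if $\delta_i<8$, and otherwise take $A_i$ from Lemma~\ref{lem:long} with $p=2$. In both cases $I_i\subseteq A_i(1/2)$ and $|A_i|\le15\sqrt{\delta_i}\log_2n$. Since $\delta$ is bounded, the claim follows from Proposition~\ref{prop:basic}(i).

Now suppose that $\delta>4^{d+2}$. For real $y>0$, put
\[
F(y)=\prod_{i=1}^d\max\{1,\,y^2/\delta_i\}.
\]
This function is continuous and nondecreasing. Moreover $F(\sqrt\delta)=1<2^{-d-2}\sqrt\delta$ and $F(y)\ge y^2/\delta$. So we may fix $y>\sqrt\delta$ with $F(y)=2^{-d-2}y$. As $F(y)\le(y^2/\delta)^d$, we have
\begin{equation}\label{eq:y}
y\gg\delta^{d/(2d-1)}.
\end{equation}
By Bertrand's postulate there is a prime $p$ with $y/2\le p\le y$. Put $K_i=\lceil p^2/\delta_i\rceil$. Then
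\begin{equation}\label{eq:K}
K_1\cdots K_d\le2^dF(p)\le y/4<p,
\qquad
F(p)\ge4^{-d}F(y)\gg y .
\end{equation}
In particular $K_i<p$, and therefore $\delta_i>p$, for every $i$. Call the index $i$ \emph{short} if $\delta_i<2p^2$ and \emph{long} otherwise. Take $A_i$ from Lemma~\ref{lem:short} if $i$ is short, and from Lemma~\ref{lem:long} if $i$ is long.

We check saturation. Let $x\in I_1\times\dots\times I_d$. Cut the real cube $[0,p)^d$ into $K_1\cdots K_d$ half-open boxes with sides $p/K_i$. By \eqref{eq:K}, two of the $p$ vectors $0,x,2x,\dots,(p-1)x$, reduced modulo $p$, fall in the same box. Subtracting them gives $\mu\not\equiv0\pmod p$ and integers $u_i$ such that
\[
u_i\equiv\mu x_i\pmod p,
\qquad
|u_i|<p/K_i\le\delta_i/p .
\]
Let $\lambda\in[1,p-1]$ be the inverse of $\mu$ modulo $p$. Then $x_i\in A_i(\lambda/p)$, by Lemma~\ref{lem:short} for short $i$ and by Lemma~\ref{lem:long} for long $i$. By Proposition~\ref{prop:basic}(i), the product saturates $x$.

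Finally we estimate the size. For short $i$,
\[
|A_i|\le\frac{4\delta_i}{p}\ll\sqrt{\frac{\delta_i}{\max\{1,\,p^2/\delta_i\}}}\,.
\]
For long $i$ the maximum equals $1$, and $|A_i|$ satisfies the last bound with an extra factor $\log_2n$. If there are $\ell$ long indices, then \eqref{eq:y} and \eqref{eq:K} give
\[
|S|\ll(\log_2n)^{\ell}\sqrt{\frac{\delta_1\cdots\delta_d}{F(p)}}
\ll(\log_2n)^{\ell}\sqrt{\delta_1\cdots\delta_d}\;\delta^{-d/(4d-2)}.
\]
If $\ell>0$, then $n\ge2p^2\gg\delta^{2d/(2d-1)}$. Hence $\delta\le\kappa n^{1-1/(2d)}$, provided $\kappa$ is large enough in terms of $d$. So $(\log_2n)^\ell\le\Lambda(\delta)$ in all cases.
\end{proof}

\subsection{The whole grid}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
The lower bound is Proposition~\ref{prop:basic}(iii). For the upper bound, let $\mathcal I$ consist of the nonempty intervals
\[
[2^j,2^{j+1}-1]\cap\bigl[1,\lceil n/2\rceil\bigr]\qquad(j\ge0)
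\]
and their images under $x\mapsto n+1-x$. These intervals cover $[n]$. If $I=[2^j,r]$ is one of the displayed intervals, then $I^*=[2^{j+1}-r,\,2r-2^j]\subseteq[n]$. By symmetry, $I^*\subseteq[n]$ for all $I\in\mathcal I$. We also have $|\mathcal I|\ll\log n$, and summing a geometric series gives $\sum_{I\in\mathcal I}|I|^\gamma=O_\gamma(n^\gamma)$ for every $\gamma>0$.

Apply Proposition~\ref{prop:box} to every box with all sides in $\mathcal I$. The union of the resulting sets saturates $[n]^d$. Put
\[
\beta=\frac12-\frac{d}{4d-2}=\frac{d-1}{4d-2}>0 .
\]
There are $d$ possible positions for a shortest side of a box, so
\[
t(n,d)\ll\Bigl(\sum_{I\in\mathcal I}|I|^{1/2}\Bigr)^{d-1}\sum_{I\in\mathcal I}\Lambda(|I|)\,|I|^{\beta}
\ll n^{(d-1)/2}\Bigl(n^\beta+(\log n)^{d+1}n^{\beta(1-1/(2d))}\Bigr).
\]
The last bracket is $\ll n^\beta$, and $(d-1)/2+\beta=d(d-1)/(2d-1)$.
\end{proof}

\section{Complete arcs in the plane}\label{sec:arc}

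In this section $n$ is sufficiently large. Choose a prime $p$ with $p^3\le n\le8p^3$. Let $B$ be the product of the first $\omega$ primes, where $\omega$ is maximal subject to $B\le p^{0.98}$. By the prime number theorem,
\begin{equation}\label{eq:omega}
\omega=\Bigl(\frac{0.98}{3}+o(1)\Bigr)\frac{\log n}{\log\log n}.
\end{equation}
Put
\[
m=\bigl\lceil p\,2^{-\omega/4}\log n\bigr\rceil .
\]
Then $p\nmid B$, $m=o(p)$ and $m=p^{1-o(1)}$. We use the parabola
\[
\Pi(x)=(Bx,\,x^2)\qquad(x\in\Z),
\]
and write $\rho(x)\in[0,p-1]^2$ for the reduction of $\Pi(x)$ modulo $p$. The basic identity is
\begin{equation}\label{eq:chord}
\Pi(y)-\Pi(x)=(y-x)\,(B,\ x+y).
\end{equation}
Read modulo $p$, it will exclude collinear triples. Read over the integers, it shows that the direction vector of a chord can be shortened by the factor $\gcd(B,x+y)$. This factor is large on average because $B$ has many divisors.

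\subsection{Parabolas in three digits}

Consider a line through two points of $\Z^2$, with primitive direction vector $(v_1,v_2)$. Define its \emph{$p$-slope} to be $Bv_2/v_1\in\F_p$, or $\infty$ if $p\mid v_1$. Any integer direction vector that is nonzero modulo $p$ gives the same value, and parallel lines have the same $p$-slope. Let $\Sigma(A)$ be the set of $p$-slopes of the secants of $A$. It does not change when $A$ is translated or dilated.

\begin{lemma}[Lifting lemma]\label{lem:lift}
Let $X\subseteq[0,p-1]$, and let $\Sigma\subseteq\F_p$ be disjoint from $X+X$ modulo $p$. For each $x\in X$, let $C_x$ be an arc with $\Sigma(C_x)\subseteq\Sigma$, all of whose points are congruent to $\Pi(x)$ modulo $p$. Then $C=\bigcup_{x\in X}C_x$ is an arc, and $\Sigma(C)\subseteq\Sigma\cup(X+X)$.
\end{lemma}

\begin{proof}
By \eqref{eq:chord}, a line meeting $C_x$ and $C_y$, where $x\ne y$, has $p$-slope $x+y$. This proves the second claim.

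Suppose that three points of $C$ are collinear. They do not all lie in one set $C_x$. If they lie in three different sets $C_x,C_y,C_z$, then $x+y\equiv x+z\pmod p$, which is impossible. If two lie in $C_x$ and the third in $C_y$, then the $p$-slope of their line belongs to both $\Sigma$ and $X+X$. This is impossible as well.
\end{proof}

We apply the lemma to the intervals
\[
X=[1,m],\qquad Y=\bigl[2m+1,\tfrac{p-1}{2}\bigr],\qquad Z=[m+1,2m].
\]
The sumsets $X+X=[2,2m]$, $Z+Z=[2m+2,4m]$ and $Y+Y=[4m+2,p-1]$ are pairwise disjoint modulo $p$. Put
\[
c(y,z)=\Pi(y)+p\rho(z),
\qquad
C=\{c(y,z):\ y\in Y,\ z\in Z\}\subseteq[0,2p^2]^2 .
\]
Here $\Pi(y)$ is not reduced modulo $p$. The point $c(y,z)$ determines $y$, by reduction modulo $p$, and then also $z$. For $x\in X$ and $\tau\in\Z^2$, put
\[
C_{x,\tau}=\rho(x)+p(C+\tau).
\]

\begin{lemma}\label{lem:isarc}
For every choice of vectors $\tau_x\in\Z^2$, the set $\bigcup_{x\in X}C_{x,\tau_x}$ is an arc.
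\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:lift} three times. Applied to singletons, it shows that $T=\{\rho(z):z\in Z\}$ is an arc with $\Sigma(T)\subseteq Z+Z$. Applied to the sets $\Pi(y)+pT$ with $y\in Y$, it shows that $C$ is an arc with $\Sigma(C)\subseteq(Y+Y)\cup(Z+Z)$. Applied to the sets $C_{x,\tau_x}$, it gives the statement.
\end{proof}

\subsection{Directions with a large common divisor}

Let $P\in[n]^2$, and write $P\equiv(Bu,v)\pmod p$ with $u,v\in[0,p-1]$. Call $P$ \emph{regular} if both its coordinates are at most $n-3mp^2$ and $7m\le u\le p-8m$.

The second condition excludes fewer than $15m$ values of $u$. Each of them corresponds to at most $n/p+1\le9p^2$ columns. Hence the points that are not regular are covered by at most
\begin{equation}\label{eq:lines}
6mp^2+135mp^2=141mp^2
\end{equation}
rows and columns.

Let $P$ be regular. For $x\in\F_p\setminus\{u\}$, and in particular for $x\in X$, define $s(x)\in[0,p-1]$ by
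\[
s(x)\equiv\frac{v-x^2}{u-x}\equiv u+x+\frac{v-u^2}{u-x}\pmod p .
\]
This definition is made so that
\begin{equation}\label{eq:aim}
P-\rho(x)\equiv(u-x)\,(B,\,s(x))\pmod p .
\end{equation}
Put $J=[7m,p-7m]$ and $X_P=\{x\in X:\ s(x)\in J\}$.

Let $\psi(x)=\exp(2\pi ix/p)$. We need Weil's bound for Kloosterman sums \cite[Theorem~5.45]{LN}: if $\alpha,\gamma\in\F_p$ are not both zero, then
\begin{equation}\label{eq:weil}
\Bigl|\sum_{r\in\F_p^*}\psi(\alpha r+\gamma/r)\Bigr|\le2\sqrt p .
\end{equation}

\begin{lemma}\label{lem:gcd}
For every regular point $P$,
\[
\sum_{x\in X_P}\gcd(s(x),B)\ge\frac{2^{\omega}m}{4(\omega+1)} .
\]
\end{lemma}

\begin{proof}
Let $e$ be a divisor of $B$ with $e\le\sqrt B\le p^{0.49}$. Let $J_e$ be the set of multiples of $e$ in $J$, and let $N_e$ be the number of $x\in X$ with $s(x)\in J_e$. We claim that
\begin{equation}\label{eq:Ne}
N_e\ge\frac{m}{2e}.
\end{equation}

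Suppose first that $v\equiv u^2\pmod p$. Since $P$ is regular, the values $s(x)=u+x$ with $x\in X$ are $m$ consecutive elements of $J$. So $N_e\ge\lfloor m/e\rfloor$, and \eqref{eq:Ne} follows from $m\ge e$.

Now suppose that $h=v-u^2\not\equiv0\pmod p$. For $U\subseteq\F_p$, put $\widehat U(a)=p^{-1}\sum_{x\in U}\psi(-ax)$. By Fourier inversion,
\[
N_e=\sum_{a,b\in\F_p}\widehat X(a)\,\widehat{J_e}(b)\sum_{x\in\F_p\setminus\{u\}}\psi\bigl(ax+bs(x)\bigr).
\]
With $r=u-x$ we have
\[
ax+bs(x)=(a+2b)u-(a+b)r+bh/r
\]
in $\F_p$. By \eqref{eq:weil}, the inner sum has absolute value at most $2\sqrt p$ unless $a=b=0$. If $U$ is an arithmetic progression in $\F_p$, then summing geometric series gives
\[
\sum_{a\in\F_p}|\widehat U(a)|\le1+\sum_{k=1}^{(p-1)/2}\frac1k\le2+\log p .
\]
This applies to both $X$ and $J_e$. Therefore
\[
\Bigl|N_e-\frac{(p-1)\,m\,|J_e|}{p^2}\Bigr|\le2\sqrt p\,(2+\log p)^2 .
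\]
Here $|J_e|=(1+o(1))p/e$ and $m/e\ge p^{0.51-o(1)}$. Hence $N_e=(1+o(1))m/e$, uniformly in $P$ and $e$, and \eqref{eq:Ne} follows.

To finish, recall that $\gcd(s,B)$ is the sum of $\varphi(e)$ over the common divisors $e$ of $s$ and $B$, where $\varphi$ is Euler's function. At least $2^{\omega-1}$ divisors of $B$ are at most $\sqrt B$. Since the $j$th prime is at least $j+1$, each of these divisors satisfies
\[
\frac{\varphi(e)}{e}\ge\prod_{j=1}^{\omega}\frac{j}{j+1}=\frac1{\omega+1}.
\]
Thus the sum in the lemma is at least
\[
\sum_{e\mid B,\ e\le\sqrt B}\varphi(e)N_e\ge2^{\omega-1}\cdot\frac{m}{2(\omega+1)} .\qedhere
\]
\end{proof}

\subsection{Choosing the translations}

Put $\Omega=[-2p^2,8p^2]^2$, so that $|\Omega|\le121p^4$.

\begin{lemma}\label{lem:count}
Let $P$ be regular, let $x\in X_P$, and put $e=\gcd(s(x),B)$. For at least $m^3e$ vectors $\tau\in\Omega$, the point $P$ lies on a secant of $C_{x,\tau}\cap[n]^2$.
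\end{lemma}

\begin{proof}
Write $s=s(x)$ and $w=(B,s)/e$. The coordinates of $w$ are positive integers not exceeding $p/e$. Let $L$ be the line through $P$ with direction $w$. We make three choices.

First, choose $\lambda\in[1,mep]$ with $\lambda\equiv e(x-u)\pmod p$, in one of $me$ ways. Put $Q=P+\lambda w$. By \eqref{eq:aim}, we have $Q\equiv\rho(x)\pmod p$.

Second, choose $j\in[1,m]$, and put $y=\lceil s/2\rceil-j$ and $y'=\lfloor s/2\rfloor+j$. Then $y+y'=s$ and $1\le y'-y\le2m$. Since $s\in J$, both $y$ and $y'$ belong to $Y$.

Third, choose $z\in Z$, in one of $m$ ways. Now define
\[
Q'=Q+p(y'-y)(B,s),
\qquad
\tau=\frac{Q-\rho(x)}{p}-c(y,z).
\]
The points $Q$ and $Q'$ are distinct and lie on $L$. Their coordinates exceed those of $P$ by positive amounts not larger than $mp^2+2mp^2$. As $P$ is regular, both points lie in $[n]^2$. It follows that $(Q-\rho(x))/p\in[0,8p^2]^2$, and so $\tau\in\Omega$. By \eqref{eq:chord},
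\[
Q=\rho(x)+p\bigl(c(y,z)+\tau\bigr),
\qquad
Q'=\rho(x)+p\bigl(c(y',z)+\tau\bigr).
\]
Hence $L$ is a secant of $C_{x,\tau}\cap[n]^2$.

It remains to show that the $m^3e$ triples $(\lambda,j,z)$ give different vectors $\tau$. Since $C_{x,\tau}$ is an arc, it meets $L$ only in $Q$ and $Q'$, and $Q$ has the smaller first coordinate. So $\tau$ determines $Q$, and with it $\lambda$ and $c(y,z)$. The point $c(y,z)$ determines $j$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Choose $\tau_x\in\Omega$ uniformly and independently for $x\in X$, and put
\[
A=[n]^2\cap\bigcup_{x\in X}C_{x,\tau_x}.
\]
By Lemma~\ref{lem:isarc}, the set $A$ is an arc for every outcome. Its size is at most $|X||Y||Z|\le m^2p\le mp^2$.

Let $P$ be regular. By independence and Lemmas~\ref{lem:count} and~\ref{lem:gcd}, the probability that $A$ does not saturate $P$ is at most
\[
\prod_{x\in X_P}\Bigl(1-\frac{m^3\gcd(s(x),B)}{121p^4}\Bigr)
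\le\exp\Bigl(-\frac{2^\omega m^4}{484(\omega+1)p^4}\Bigr)
\le\exp\Bigl(-\frac{(\log n)^4}{484(\omega+1)}\Bigr).
\]
By \eqref{eq:omega}, this is less than $n^{-3}$ for large $n$. There are at most $n^2$ regular points, so for some outcome $A$ saturates all of them. Proposition~\ref{prop:basic}(ii) and \eqref{eq:lines} then give
\[
a(n)\le283\,mp^2\le566\,n\,2^{-\omega/4}\log n
=n\exp\Bigl(-\Bigl(\frac{0.98\log2}{12}+o(1)\Bigr)\frac{\log n}{\log\log n}\Bigr).
\]
Since $0.98\log2/12>0.0566>1/18$, the theorem follows.
\end{proof}

\begin{remark}
The three digits have different tasks. The middle digit supplies the rich secants, and the top digit repeats them in many parallel copies. The lowest digit splits the arc into parts that can be translated independently. We have not tried to optimize the constant $1/18$.
\end{remark}

\section{Concluding remarks}

Theorem~\ref{thm:sat} shows that the counting bound in the problem of Erd\H{o}s and Purdy has the correct order of magnitude in every dimension. We do not know whether $t(n,d)/n^{d(d-1)/(2d-1)}$ tends to a limit, even for $d=2$.

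Theorem~\ref{thm:arc} does not determine the order of magnitude of $a(n)$, since Theorem~\ref{thm:sat} only gives a lower bound of order $n^{2/3}$. Our saving is governed by the mean value of $\gcd(s,B)$ over the residues $s$ modulo $B$. This mean is at most the number of divisors of $B$, so another choice of $B\le n$ cannot turn it into a fixed power of $n$. We leave open whether $a(n)=n^{1-o(1)}$.

\bigskip
\noindent\textbf{AI declaration.} The proofs and the text of this paper were produced by an AI system. No proof depends on a computer search.

\end{document}
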